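\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Frob{Frob}
\DeclareMathOperator\NS{NS}

\def\bQ{{\mathbf{Q}}} \def\bZ{{\mathbf{Z}}} \def\bF{{\mathbf{F}}}
\def\bR{{\mathbf{R}}} \def\bC{{\mathbf{C}}} \def\bA{{\mathbf{A}}}
\def\cO{{\mathcal{O}}} \def\rH{{\mathrm{H}}}
\def\et{{\mathrm{et}}} \def\trc{{\mathrm{trc}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[K3 surfaces with prescribed $L$-function]
 {A short construction of K3 surfaces \\ with prescribed $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Taelman proved, under a semistability hypothesis, that the known constraints on the transcendental part of the $L$-function of a K3 surface over a finite field are the only ones, up to extending the field. We give a short proof. The main step is to realize a given CM field of degree at most $20$ on a complex K3 surface. Its one difficult case comes down to solving nine linear equations in ten unknowns and changing four signs. No Hasse invariant or discriminant is computed, and Bayer-Fluckiger's theorem on maximal tori is not needed.
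\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime power $q=p^a$ and a prime $\ell\neq p$. The zeta function of a K3 surface $Y$ over $\bF_q$ is determined by the polynomial
\[
	L(Y/\bF_q,t) := \det\big(1-t\Frob,\ \rH^2_\et(Y_{\bar\bF_q},\bQ_\ell(1))\big)\in\bQ[t].
\]
Deleting all factors $1-\zeta t$ with $\zeta$ a root of unity leaves the \emph{transcendental part} $L_\trc(Y/\bF_q,t)$. Unless $Y$ is supersingular, this polynomial is admissible in the following sense \cite{Taelman}.

\begin{definition}\label{def:admissible}
A polynomial $L=\prod_{i=1}^{2d}(1-\gamma_it)\in 1+t\bQ[t]$ is \emph{admissible} if
\begin{enumerate}
\item every $\gamma_i$ has complex absolute value $1$;
\item no $\gamma_i$ is a root of unity;
\item the coefficients of $L$ lie in $\bZ[1/p]$;
\item the $p$-adic Newton polygon of $L$ joins $(0,0)$, $(h,-a)$, $(2d-h,-a)$ and $(2d,0)$, for an integer $h$ with $1\leq h\leq d\leq 10$;
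\item $L=Q^e$ with $Q$ irreducible over $\bQ$, and exactly one irreducible factor of $Q$ over $\bQ_p$ has negative slope.
\end{enumerate}
\end{definition}

\begin{definition}
A K3 surface over a $p$-adic field \emph{satisfies $(\star)$} if, over the ring of integers of some finite extension, it has as a model a regular proper flat algebraic space with trivial relative canonical sheaf, whose special fiber is a reduced normal crossings divisor with smooth components.
\end{definition}

The purpose of this note is a simpler proof of the main theorem of \cite{Taelman}.

\begin{theorem}[Taelman]\label{thm:main}
Suppose that $(\star)$ holds for all K3 surfaces over $p$-adic fields. For every admissible $L=\prod_{i=1}^{2d}(1-\gamma_it)$ there are an $n\geq1$ and a K3 surface $Y$ over $\bF_{q^n}$ with
\[
	L_\trc(Y/\bF_{q^n},t)=\prod_{i=1}^{2d}(1-\gamma_i^nt).
\]
\end{theorem}

As in \cite{Taelman}, and as in Honda's work on abelian varieties \cite{Tate}, we obtain $Y$ by reducing a surface with complex multiplication. We use the same three general theorems on K3 surfaces as Taelman: the surjectivity of the period map, Rizov's main theorem of CM, and Matsumoto's criterion for good reduction. They are stated in \S\ref{sec:tools}. The heart of the construction is the following existence theorem, which we prove in \S\ref{sec:CM}.

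\begin{theorem}[Taelman]\label{thm:CM}
Every CM field $E$ of degree $2d\leq 20$ is the CM field of a complex projective K3 surface.
\end{theorem}

To prove it one must embed a trace form $\Tr(\lambda x\bar y)$ on $E$, of signature $(2,2d-2)$, in the rational K3 lattice. For $d=10$ not every $\lambda$ will do. Taelman chooses a candidate for the complement, computes determinants and Hasse invariants, and applies Bayer-Fluckiger's characterization of trace forms \cite{Bayer14}. The later proofs by Ito \cite{Ito} and by Bayer-Fluckiger, van Geemen and Sch\"utt \cite{BGS}, which give more general statements, take the same route.

We construct $\lambda$ directly. At a finite prime, the embedding exists as soon as the trace form has a totally isotropic subspace of dimension $9$. Linear algebra provides a trace form that has such a subspace already over $\bQ$. Its signature is forced to be $(10,10)$, so four signs are wrong, and an even number of signs can be changed without affecting any finite prime.

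The rest of the proof is a shortened form of \cite[\S4]{Taelman}. In \S\ref{sec:p-adic} we turn admissibility into a statement about the absolute values of one algebraic number. In \S\ref{sec:L}, a single comparison of absolute values then controls inertia and Frobenius together.

\begin{remark}
We need $(\star)$ for one surface only. By choosing that surface more carefully, Ito \cite{Ito} removed the hypothesis for $p\geq7$, and in many cases for $p=5$. We do not address the remaining cases, nor the question whether $n=1$ is possible.
\end{remark}

\subsection*{Acknowledgements}
The overall plan, the passage from trace forms to periods, and the use of Rizov's theorem are due to Taelman. Trace forms with an isotropic subspace spanned by powers of a generator go back to Euler's lemma on traces; they give, for instance, the distinguished orbits of Bhargava and Gross \cite{BG}. Adjusting $\lambda$ by an element with prescribed norm residue symbols is also standard, and underlies \cite{Bayer14}. What appears to be new is that these two devices together settle the case $d=10$ with no computation of invariants.

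\section{$p$-adic properties of admissible polynomials}\label{sec:p-adic}

A CM field $E$ has a complex conjugation $x\mapsto\bar x$, whose fixed field we call $E_0$. For a place $u$ of $E$ above a prime $r$ we normalize $|x|_u:=|\Nm_{E_u/\bQ_r}x|_r$.

\begin{proposition}\label{prop:field}
Let $L$ be admissible of degree $2d$. There are a CM field $E$ of degree $2d$, an element $\gamma\in E$ with $\gamma\bar\gamma=1$, and a place $v\neq\bar v$ of $E$ above $p$, such that $L=\det_\bQ(1-\gamma t,\,E)$ and
\[
	|\gamma|_v=q,\qquad |\gamma|_{\bar v}=q^{-1},\qquad |\gamma|_u=1\ \text{ at all other places $u$ of $E$.}
\]
\end{proposition}

\begin{proof}
Put $\gamma=\gamma_1$ and $F=\bQ(\gamma)$. By conditions (1) and (2), all conjugates of $\gamma$ are non-real points of the unit circle. So $F$ is a CM field and $\bar\gamma=\gamma^{-1}$. By (3) and (5), $\gamma$ has exactly one pole $v$ among the finite places of $F$, and $v$ lies above $p$. Its only zero is then $\bar v$. Hence $v\neq\bar v$, so $v$ is split over $F_0$, and some $\varpi\in F_0$ has $\ord_v\varpi=1$.

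For a positive multiple $M$ of $p^2$, the polynomial
\[
	P(x)=\varpi+\prod_{j=1}^e(x-jM)\in F_0[x]
\]
is Eisenstein at $v$. Thus $E:=F[x]/(P)$ is a field of degree $2d$ over $\bQ$, with a single place above $v$, which we again call $v$. Under each real embedding of $F_0$, the polynomial $M^{-e}P(Mx)$ tends to $\prod(x-j)$ as $M\to\infty$. For large $M$, therefore, $F_0[x]/(P)$ is totally real and $E$ is a CM field.

Since $[E:F]=e$, we have $\det_\bQ(1-\gamma t,E)=L$. In $E$ the only pole of $\gamma$ is $v$, and the only zero is $\bar v$. So $\Nm_{E_v/\bQ_p}\gamma$ is the product of the $\gamma_i$ of negative $p$-adic valuation. By (4) this product has valuation $-a$, whence $|\gamma|_v=q$ and $|\gamma|_{\bar v}=q^{-1}$.
\end{proof}

\section{Periods, CM and reduction of K3 surfaces}\label{sec:tools}

We state here the three theorems on K3 surfaces that we take from the literature.

\subsection{Hodge theory}
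Let $\Lambda=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ be the K3 lattice, where $U$ is the hyperbolic plane. It has signature $(3,19)$.

\begin{theorem}[\cite{Todorov}, {\cite[Thm.~IV.6.2]{BHPV}}]\label{thm:period}
Let $\omega\in\Lambda_\bC$ satisfy $\omega\cdot\omega=0$ and $\omega\cdot\bar\omega>0$. There are a complex analytic K3 surface $X$ and an isometry $\rH^2(X,\bZ(1))\cong\Lambda$ taking $\rH^{2,0}(X)$ to $\bC\omega$. If $\NS(X)=\Lambda\cap\omega^\perp$ contains a class of positive square, then $X$ is projective.
\end{theorem}

For projective $X$, let $T(X)$ be the orthogonal complement of $\NS(X)$ in $\rH^2(X,\bZ(1))$. We say that $X$ has \emph{CM by} the CM field $E$ if $E$ is the algebra of Hodge endomorphisms of $T(X)_\bQ$ and $\dim_ET(X)_\bQ=1$. In that case we view $E$ as a subfield of $\bC$ through its action on $\rH^{2,0}(X)$.

\subsection{The Galois action}
Suppose $X$ has a model over a number field $k\subset\bC$. Then $\Gal(\bar k/k)$ acts on $\rH^2_\et(X_{\bar k},\hat\bZ(1))$. It preserves the finitely generated group $\NS(X)$, on which it acts through a finite quotient. It therefore also preserves the orthogonal complement $T(X)\otimes\hat\bZ$. We write $\bA_f$ and $\bA_{E,f}$ for the finite ad\`eles of $\bQ$ and $E$.

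\begin{theorem}[Rizov {\cite[Cor.~3.9.2]{Rizov}}]\label{thm:rizov}
A K3 surface $X$ with CM by $E$ has a model over a number field $k$, with $E\subset k\subset\bC$, that has the following property. If $\sigma\in\Gal(\bar k/k)$ restricts on $E^{\mathrm{ab}}$ to the Artin symbol of $s\in\bA_{E,f}^\times$, then $\sigma$ acts on $T(X)\otimes\bA_f$ as multiplication by $\alpha\cdot(s/\bar s)^{\pm1}$, for some $\alpha\in E$ with $\alpha\bar\alpha=1$.
\end{theorem}

The sign depends on conventions and will not matter. Rizov compares $X$ with its conjugate $X^\sigma$ by means of a Hodge isometry. When $\sigma$ fixes $k$, this is an isometry of $T(X)_\bQ$, and it is the element $\alpha$ above. See also \cite{Taelman,Valloni}.

\subsection{Good reduction}

\begin{theorem}[Matsumoto \cite{Matsumoto}, {\cite[Thm.~3.3]{LM}}]\label{thm:reduction}
Let $X$ be a K3 surface over a $p$-adic field $K$ satisfying $(\star)$. If $\rH^2_\et(X_{\bar K},\bQ_\ell)$ is unramified for some $\ell\neq p$, then there is a finite extension $K'/K$ such that $X_{K'}$ is the generic fiber of a smooth proper algebraic space over $\cO_{K'}$.
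\end{theorem}

The special fiber of such a model is a K3 surface. Smooth proper base change, which holds for algebraic spaces (see \cite[\S2.2]{LM}), identifies its $\ell$-adic cohomology with that of $X_{\bar K}$, compatibly with the Galois actions.

\section{Construction of a K3 surface with prescribed CM field}\label{sec:CM}

In this section $E$ is any CM field of degree $2d\leq20$, and $\ell$ ranges over all primes.

\subsection{Embeddings in the rational K3 lattice}
Quadratic spaces are assumed non-degenerate. The \emph{Witt index} $i(V)$ is the largest dimension of a totally isotropic subspace of $V$. Besides Witt's decomposition and cancellation theorems, we use three classical facts.
\begin{enumerate}
\item[(A)] A quadratic space over $\bQ_\ell$ of dimension at least $5$ is isotropic \cite[IV, Thm.~6]{Serre}. So a space of dimension $2d$ has index at least $d-2$.
\item[(B)] The index of a quadratic space over $\bQ$ is the minimum of its indices over $\bR$ and over all $\bQ_\ell$. This is the Hasse--Minkowski theorem \cite[IV, Thm.~8]{Serre}, applied to the anisotropic part.
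\item[(C)] Given an even number of real places of $E_0$, there is a $\mu\in E_0^\times$ which is negative at these real places and no others, and is a local norm from $E$ at every finite place. Indeed, write $E=E_0(\sqrt\theta)$ with $\theta$ totally negative. By \cite[71:19 and 71:19a]{OMeara}, there is a $\mu$ for which the Hilbert symbol $(\mu,\theta)$ is $-1$ at exactly the given places.
\end{enumerate}

\begin{lemma}\label{lem:embed}
Let $W$ be a quadratic space over $\bQ$ of signature $(2,2d-2)$, with $i(W_{\bQ_\ell})\geq 2d-11$ for all $\ell$. Then $W$ embeds isometrically in $\Lambda_\bQ$.
\end{lemma}

\begin{proof}
We first recall why $i(\Lambda_{\bQ_\ell})=11$. By (A), $-1$ is a sum of four squares in $\bQ_\ell$. Multiplication by a Hamilton quaternion of norm $-1$ then gives $\langle1\rangle^4\cong\langle-1\rangle^4$ over $\bQ_\ell$. Since $E_8$ is a lattice in $\langle1\rangle^8$, the space $E_8(-1)\otimes\bQ_\ell\cong\langle1\rangle^4\oplus\langle-1\rangle^4$ is hyperbolic, and so is $\Lambda_{\bQ_\ell}$.

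Now put $V=\Lambda_\bQ\oplus W(-1)$, where $W(-1)$ is $W$ with its form negated. Over $\bQ_\ell$ the index of $V$ is at least $11+(2d-11)=2d$. Over $\bR$ it is also at least $2d$, because the signature is $(2d+1,21)$. By (B), $V$ splits off $2d$ hyperbolic planes. Their sum is isometric to $W\oplus W(-1)$, so $V\cong N\oplus W\oplus W(-1)$ for some $N$. Cancelling $W(-1)$ gives $\Lambda_\bQ\cong N\oplus W$.
\end{proof}

\subsection{The space $W_\lambda$}
For $\lambda\in E_0^\times$, let $W_\lambda$ be the $\bQ$-vector space $E$ with the symmetric form
\[
	\langle x,y\rangle=\Tr_{E/\bQ}(\lambda x\bar y).
\]
If $\lambda$ is positive at exactly $r$ real places of $E_0$, then $W_\lambda$ has signature $(2r,2d-2r)$.

\begin{proposition}\label{prop:lambda}
There is a $\lambda\in E_0^\times$, positive at exactly one real place, such that $W_\lambda$ embeds in $\Lambda_\bQ$.
\end{proposition}

\begin{proof}
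If $d\leq9$, take any $\lambda$ with the required signs. Since $d-2\geq2d-11$, fact (A) shows that Lemma \ref{lem:embed} applies.

Let $d=10$. The elements $\xi\in E$ with $\bar\xi=-\xi$ form a $\bQ$-vector space which lies in none of the finitely many proper subfields of $E$. So we can choose such a $\xi$ with $E=\bQ(\xi)$. The nine linear equations
\[
	\Tr_{E/\bQ}(\lambda_0\xi^{m})=0,\qquad m=0,2,\ldots,16,
\]
have a non-zero solution $\lambda_0$ in the ten-dimensional space $E_0$. For odd $m$ the trace vanishes as well, since conjugation changes the sign of $\lambda_0\xi^m$. Thus $1,\xi,\ldots,\xi^8$ span a totally isotropic subspace of $W_{\lambda_0}$ of dimension $9$.

Both entries of the signature $(2r,20-2r)$ of $W_{\lambda_0}$ are therefore at least $9$, so $r=5$. Apply (C) to four of the five real places at which $\lambda_0$ is positive, and put $\lambda=\mu\lambda_0$. Then $\lambda$ is positive at exactly one real place. For each $\ell$ we have $\mu=z\bar z$ with $z\in(E\otimes\bQ_\ell)^\times$, and $x\mapsto zx$ is an isometry from $W_\lambda\otimes\bQ_\ell$ to $W_{\lambda_0}\otimes\bQ_\ell$. So $W_\lambda\otimes\bQ_\ell$ has index at least $9=2d-11$, and Lemma \ref{lem:embed} applies.
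\end{proof}

\subsection{The surface}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
Write $\Lambda_\bQ=W_\lambda\oplus N$ as in Proposition \ref{prop:lambda}, so that $N$ has signature $(1,21-2d)$. The algebra $E\otimes\bC$ has a basis of idempotents $e_\tau$, indexed by the embeddings $\tau\colon E\to\bC$. We have $x=\sum\tau(x)e_\tau$ for $x\in E$, and $\langle e_\tau,e_{\tau'}\rangle$ equals $\tau(\lambda)$ if $\tau'=\bar\tau$ and $0$ otherwise. Choose an embedding $\epsilon$ with $\epsilon(\lambda)>0$ and put $\omega=e_\epsilon$. Then $\bar\omega=e_{\bar\epsilon}$, and
\[
	\langle\omega,\omega\rangle=0,\qquad \langle\omega,\bar\omega\rangle>0,\qquad
	\langle\omega,x\rangle=\epsilon(\lambda\bar x)\neq0\quad\text{for }x\in E^\times.
\]
In particular $\Lambda_\bQ\cap\omega^\perp=N$, which contains a vector of positive square. Theorem \ref{thm:period} now gives a projective K3 surface $X$ with period $\omega$ and $T(X)_\bQ=W_\lambda=E$.

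Each Hodge summand of $E\otimes\bC$ is spanned by some of the $e_\tau$, so $E$ acts by Hodge endomorphisms. Conversely, a Hodge endomorphism $f$ commutes with the projection onto $\bC e_\epsilon$. Hence $\epsilon(f(x))=c\,\epsilon(x)$ for a constant $c$, and so $f(x)=f(1)x$. Thus $X$ has CM by $E$.
\end{proof}

\section{Construction of a K3 surface with prescribed $L_\trc$}\label{sec:L}

Let $L$ be admissible, and take $E$, $\gamma$ and $v$ from Proposition \ref{prop:field}. Let $X$ be a K3 surface with CM by $E$, with a model over $k\supset E$ as in Theorem \ref{thm:rizov}. Let $K$ be the completion of $k$ at a place above $v$, and regard $\Gal(\bar K/K)$ as a subgroup of $\Gal(\bar k/k)$. Fix a prime $\ell\neq p$.

\begin{proposition}\label{prop:weil}
Suppose $\sigma\in\Gal(\bar K/K)$ induces $x\mapsto x^{q^m}$ on the residue field of $\bar K$, with $m\in\bZ$. Then $\sigma$ acts on $T(X)\otimes\bQ_\ell$ as multiplication by $\zeta\gamma^{\pm m}$, for some root of unity $\zeta\in E$.
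\end{proposition}

\begin{proof}
The element $\sigma$ lies in the Weil group of $E_v$. By class field theory, its restriction to $E^{\mathrm{ab}}$ is the Artin symbol of an id\`ele $s$ which is $1$ away from $v$ and has $|s|_v=q^{\pm m}$. By Theorem \ref{thm:rizov}, $\sigma$ acts on $T(X)\otimes\bA_f$ as $g=\alpha\cdot(s/\bar s)^{\pm1}$, with $\alpha\in E$ and $\alpha\bar\alpha=1$. In particular it acts on $T(X)\otimes\bQ_\ell$ as $\alpha$.

Both $g$ and $g^{-1}$ preserve $T(X)\otimes\hat\bZ$, so every component of $g$ is a unit. Together with $\alpha\bar\alpha=1$ this gives
\[
	|\alpha|_v=|\alpha|_{\bar v}^{-1}=q^{\pm m},\qquad |\alpha|_u=1\ \text{ at all other places $u$ of $E$.}
\]
By Proposition \ref{prop:field}, one of the two numbers $\alpha/\gamma^{\pm m}$ has absolute value $1$ at every place. By Kronecker's theorem it is a root of unity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
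Consider the Galois action on
\[
	\rH^2_\et(X_{\bar K},\bQ_\ell(1))=(\NS(X)\otimes\bQ_\ell)\oplus(T(X)\otimes\bQ_\ell).
\]
On the first summand it factors through a finite group. On the second, inertia acts through the roots of unity of $E$, by Proposition \ref{prop:weil} with $m=0$. So the representation becomes unramified over a finite extension of $K$, as does $\rH^2_\et(X_{\bar K},\bQ_\ell)$. By $(\star)$ and Theorem \ref{thm:reduction}, $X$ has good reduction over a finite extension $K'$ of $K$. Enlarging $K'$, we may assume that its residue field is $\bF_{q^m}$ for some $m\geq1$. Let $Y_0$ be the special fiber.

Let $\sigma\in\Gal(\bar K/K')$ lift the geometric Frobenius. By Proposition \ref{prop:weil} it acts on $T(X)\otimes\bQ_\ell$ as $\zeta\gamma^{\pm m}$. Choose $j\geq1$ such that $\zeta^j=1$ and $\sigma^j$ is trivial on $\NS(X)$. Put $n=jm$, and let $Y$ be the base change of $Y_0$ to $\bF_{q^n}$. The Frobenius of $Y$ acts as $\sigma^j$, that is, as $1$ on the first summand and as $\gamma^{\pm n}$ on the second. The conjugate elements $\gamma$ and $\gamma^{-1}=\bar\gamma$ both have eigenvalues $\gamma_1,\ldots,\gamma_{2d}$ on the $E$-line $T(X)_\bQ$. Therefore
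\[
	L(Y/\bF_{q^n},t)=(1-t)^{22-2d}\prod_{i=1}^{2d}(1-\gamma_i^nt).
\]
No $\gamma_i^n$ is a root of unity, so the product over $i$ is $L_\trc(Y/\bF_{q^n},t)$.
\end{proof}

\end{document}
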